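\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pres}{Pres}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\modc}{mod}
\newcommand{\red}{\mathrm{red}}
\newcommand{\out}{\mathrm{out}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}
\title{$\tau$-Tilting Finite Symmetric Special Multiserial Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
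We determine all $\tau$-tilting finite symmetric special multiserial algebras by means of an explicit list of Brauer configurations. The list extends the known classifications for Brauer graph algebras and for symmetric algebras with radical cube zero.
\end{abstract}

\section{Introduction}
A finite dimensional algebra is $\tau$-tilting finite if it has only finitely many basic support $\tau$-tilting modules (\cite{AIR}). By a theorem of Demonet, Iyama and Jasso (\cite{DIJ}), this happens exactly when it has finitely many bricks, that is, modules whose endomorphism ring is a division ring. The torsion classes and two-term silting complexes of such an algebra can then be listed. The property cuts across the division into tame and wild algebras: the Kronecker algebra does not have it, while every local algebra does. A classification by representation type therefore leaves the question of $\tau$-tilting finiteness undecided.

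For symmetric special biserial algebras the question has a complete answer. Adachi, Aihara and Chan proved that a Brauer graph algebra is $\tau$-tilting finite if and only if its graph has no even cycle and at most one odd cycle (\cite[Theorem 6.7]{AAC}). Related results have since been obtained for biserial fractional Brauer graph algebras (\cite{Xing}) and for other algebras attached to surfaces (\cite{HL}).

This paper concerns the symmetric special multiserial algebras, which by work of Green and Schroll are the Brauer configuration algebras (\cite{BCA}, \cite{Multiserial}). Duffield has classified the tame ones (\cite{Duffield}), and most of them are wild. Apart from Brauer graph algebras, the main subclass for which $\tau$-tilting finiteness is understood consists of the symmetric algebras with radical cube zero. These were treated by Adachi and Aoki (\cite{AA}) using the separated quiver criterion of \cite{Adachi}, which is not available for larger Loewy length. To our knowledge the general case has remained open, and our purpose is to settle it. We allow polygons of any size, arbitrary multiplicities and arbitrary self-folding.

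Our strategy comes from \cite{Duffield}. There, following Rickard (\cite{Rickard}), the Brauer trees hanging from a $3$-gon are replaced by standard trees with the same number of edges, and the representation type is then read off from a star-shaped quiver. The replacement is made by a derived equivalence. We cannot make it in that way, since derived equivalences between symmetric algebras need not preserve $\tau$-tilting finiteness (Example~\ref{DerivedExample}), and since our trees may be attached in several places. We show instead that a suitable Brauer tree affects a general projective presentation only by placing flags at its points of attachment, and that the number of its edges is the only restriction on these flags.

The classification is stated in Section~\ref{MainResult}, and Section~\ref{Preliminaries} collects the background. In Section~\ref{DeletingSection} we prove that $\tau$-tilting finiteness survives the deletion of any part of a configuration. The functor used for this factors a linear map through its image, and is adapted from the functor with which multiplicities are removed in \cite{Duffield}.

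Section~\ref{SplittingSection} contains the replacement of Brauer trees by arms, which is our main tool. Working with one sign pattern at a time is an idea of Aoki (\cite{Aoki}). Passing to a larger algebra with the same radical is familiar from the work of Burban and Drozd (\cite{BD}), and the counting argument in Lemma~\ref{FlagLemma}(b) is modelled on Postnikov's study of degree vectors of triangulations (\cite{Postnikov}).

In Section~\ref{ObstructionSection} we describe the patterns that force infinitely many bricks. Sections~\ref{OneSection}--\ref{ThreeSection} treat the configurations according to the number of their polygons with three or more germs. The proof is assembled in Section~\ref{MainProof}, where we also deduce the second brick-Brauer--Thrall conjecture for these algebras.

\section{The Classification Theorem} \label{MainResult}
We regard a configuration $\chi$ as a bipartite graph. Its nodes are the polygons and the vertices, and each germ is an edge joining its polygon to its vertex. Self-folded polygons give multiple edges. The \emph{size} $|x|$ of a polygon is its number of germs. The \emph{length} of a cycle is the number of polygons on it, and the cycle is odd or even accordingly. In particular, two germs of a polygon at the same vertex form a cycle of length one.

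The \emph{reduction} $\chi_\red$ is obtained in two steps.
\begin{enumerate}[label=(R\arabic*)]
\item Delete every vertex that meets only one polygon, together with its germs.
\item Whenever a vertex carries the germ of a polygon of size one, several germs of a second polygon, and nothing else, delete all but one of the germs of the second polygon at that vertex.
\end{enumerate}
We call $\chi$ \emph{reduced} if neither step changes it. A polygon is \emph{big} if its size is at least three. The \emph{regions} of a configuration are the connected components that remain when the big polygons are deleted. A \emph{leg} of a region is a germ of a big polygon at one of its vertices. A region with $\ell$ legs and $n$ polygons has \emph{type} $(\ell,n)$. If the region is a tree, the \emph{distance} between two legs is the number of polygons on the path joining their vertices.

\begin{thm} \label{Main}
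Let $A$ be the algebra of a Brauer configuration $\chi$ over an algebraically closed field. Then $A$ is $\tau$-tilting finite if and only if $\chi_\red$ has no even cycle and satisfies one of the following.
\begin{enumerate}[label=(\roman*)]
\item There is no big polygon and at most one cycle.
\item There is one big polygon, every region is a tree, and the types of the regions are given by a row of the following table.
\begin{center}
\begin{tabular}{l|l}
types & conditions \\ \hline
$(1,1),\ (1,1),\ (1,m)$ & $m\geq 1$ \\
$(1,1),\ (1,2),\ (1,m)$ & $2\leq m\leq 4$ \\
$(\ell,2),\ (1,m)$ & $\ell\geq 2$, $m\geq 1$ \\
$(2,3),\ (1,m)$ & $1\leq m\leq 4$ \\
$(2,n),\ (1,1)$ & $n=4,5$ \\
$(\ell,n)$ & $\ell\geq 3$, $n=2,3$ \\
$(3,n)$ & $n=4,5$
\end{tabular}
\end{center}
\item There are two big polygons, every region is a tree, and the big polygons can be named $x$ and $x'$ so that the following holds. Exactly two regions $R_0$ and $R_1$ have legs from both, and these contain $n_0$ and $n_1$ polygons respectively. The distance from a leg of $x$ to a leg of $x'$ is even in $R_0$ and odd in $R_1$. The region $R_0$ has one leg from $x$ and $k$ from $x'$, and $R_1$ has $\ell$ legs from $x$ and one from $x'$. Each of $x$ and $x'$ has at most one further germ, leading to a region with $m$ and $m'$ polygons respectively (the number is $0$ if there is no such germ). These numbers are given by a row of the following table.
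\begin{center}
\begin{tabular}{c|cccc|l}
 & $k$ & $\ell$ & $n_0$ & $n_1$ & $(m,m')$ \\ \hline
(a) & $1$ & $1$ & $0$ & $1$ & $(1,1),(1,2),(1,3),(1,4),(2,2)$ \\
(b) & $1$ & $1$ & $1$ & $1$ & $(1,1),(1,2),(2,2)$ \\
(c) & $1$ & $2$ & $0$ & $1$ & $(1,1),(2,1),(3,1),(4,1),(1,2),(1,3)$ \\ \hline
(d) & $1$ & $2$ & $0$ & $2$ & $(0,m')$ with $m'\leq 4$ \\
 & $1$ & $3$ & $0$ & $2$ & $(0,m')$ with $m'\leq 2$ \\ \hline
(e) & $\geq 1$ & $2$ & $0$ & $1$ & $(0,m')$ with $m'$ arbitrary \\
 & $\geq 1$ & $3$ & $0$ & $1$ & $(0,m')$ with $m'\leq 3$ \\
 & $\geq 1$ & $\geq 4$ & $0$ & $1$ & $(0,m')$ with $m'\leq 1$ \\ \hline
(f) & $\geq 2$ & $\geq 2$ & $1$ & $1$ & $(0,0)$
\end{tabular}
\end{center}
\item There are three big polygons, and $\chi_\red$ is one of the following. Polygons are black, vertices are white, and a double line stands for any number $\geq 2$ of germs.
\begin{center}
\begin{tikzpicture}[scale=1.05,
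 p/.style={circle,fill=black,inner sep=1.9pt},
 v/.style={circle,draw,fill=white,inner sep=1.4pt}]
\begin{scope}
\draw (90:1)--(210:1)--(330:1)--cycle;
\foreach \a in {90,210,330}{\draw (\a:1)--(\a:1.8);
 \node[p] at (\a:1){}; \node[v] at (\a:1.4){}; \node[p] at (\a:1.8){};}
\foreach \a in {30,150,270}{\node[v] at (\a:0.5){};}
\node at (0,-1.4){$\Delta_1$};
\end{scope}
\begin{scope}[xshift=4.3cm]
\draw (90:1)--(210:1)--(330:1)--cycle;
\draw (0,1)--(0,-0.5);
\foreach \a in {210,330}{\draw (\a:1)--(\a:1.8);
 \node[p] at (\a:1){}; \node[v] at (\a:1.4){}; \node[p] at (\a:1.8){};}
\node[p] at (0,1){}; \node[v] at (0,0.45){}; \node[p] at (0,0){};
\foreach \a in {30,150,270}{\node[v] at (\a:0.5){};}
\node at (0,-1.4){$\Delta_2$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw (90:1)--(210:1)--(330:1)--cycle;
\draw[double,double distance=1.6pt] (210:1)--(270:0.5);
\draw[double,double distance=1.6pt] (330:1)--(30:0.5);
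\draw[double,double distance=1.6pt] (90:1)--(150:0.5);
\foreach \a in {90,210,330}{\node[p] at (\a:1){};}
\foreach \a in {30,150,270}{\node[v] at (\a:0.5){};}
\node at (0,-1.4){$\Delta_3$};
\end{scope}
\end{tikzpicture}
\end{center}
\end{enumerate}
\end{thm}

In particular, the answer does not depend on the field, the multiplicities or the cyclic orderings. Case (i) is the criterion of \cite{AAC}. The graphs of \cite{AA} correspond to those configurations in the list in which every vertex carries exactly two germs.

Derived equivalences preserve $\tau$-tilting finiteness among symmetric algebras of polynomial growth (\cite{MW}). The following example, which is not needed for the proof, shows that this fails for Brauer configuration algebras.

\begin{exam} \label{DerivedExample}
Let $A$ have loops $\alpha,\beta$ at $x$ and arrows $\gamma\colon x\to y$ and $\delta\colon y\to x$, where $\alpha^2=\beta^2=\gamma\delta$, every other path of length two except $\delta\gamma$ is zero, and the radical cube is zero. The reduction of its configuration consists of two polygons meeting at one vertex, so $A$ is $\tau$-tilting finite.

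Let $Y$ be the complex $P(y)\to P(x)$ given by $\gamma$, with $P(x)$ in degree zero. Then $T=P(x)\oplus Y$ is an Okuyama--Rickard tilting complex (see \cite{AI}), and $\Hom(Y,P(x))$ has basis $\alpha,\beta,\alpha^2$. The degree zero component of a composite of radical morphisms $Y\to Z\to P(x)$, with $Z\in\{Y,P(x)\}$, is a product of two radical endomorphisms of $P(x)$. It is therefore a multiple of $\alpha^2$. So $\alpha$ and $\beta$ give parallel arrows in the quiver of $\End(T)$. This algebra has the Kronecker algebra as a quotient, and is not $\tau$-tilting finite.
\end{exam}

\section{Preliminaries} \label{Preliminaries}
Throughout, $K$ is an algebraically closed field and modules are finite dimensional right modules. We write $P(x)$ for the indecomposable projective module at a vertex $x$ of a quiver.

\subsection{Two-Term Complexes}
Let $B$ be a basic algebra with $N$ simple modules, and let $g\in\mathbb Z^N$. Put $V_x=K^{|g_x|}$ and
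\[
P^+=\bigoplus_{g_x>0}P(x)\otimes V_x,\qquad P^-=\bigoplus_{g_x<0}P(x)\otimes V_x .
\]
The group $G(g)=\Aut P^-\times\Aut P^+$ acts on $\Pres(g)=\Hom(P^-,P^+)$. We view a point $X$ of this space as a complex in degrees $-1$ and $0$, and call $g$ its $g$-vector. Its orbit is dense if and only if $X$ is presilting, that is, $\Hom(X,X[1])=0$ in the homotopy category. Up to homotopy, every two-term presilting complex arises in this way (\cite{AIR}).

We call $g$ \emph{rigid} if there is a dense orbit, and \emph{rigid indecomposable} if in addition its points are indecomposable complexes. The stabiliser of $X$ is the automorphism group of the complex. Its rank (the dimension of a maximal torus) is the number of indecomposable summands of $X$.

\begin{thm}[\cite{AIR}, \cite{DIJ}; see also \cite{Asai}] \label{Known}
Let $B$ be a basic finite dimensional algebra.
\begin{enumerate}[label=(\alph*)]
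\item $B$ is $\tau$-tilting finite if and only if it has finitely many bricks, if and only if it has finitely many rigid indecomposable vectors.
\item If $B$ is $\tau$-tilting finite, then every $g\in\mathbb Z^N$ is rigid.
\item The $g$-vectors of the pairwise non-isomorphic indecomposable summands of a two-term presilting complex are linearly independent.
\end{enumerate}
\end{thm}

\subsection{Configurations and Their Algebras}
By a \emph{configuration} we mean a finite bipartite graph as in Section~\ref{MainResult}, with a cyclic ordering of the germs at each vertex. Polygons of size zero and one are allowed. A \emph{subconfiguration} is any subgraph, with the induced cyclic orderings. For a germ $h$ with successor $h^+$, let $\alpha_h$ be an arrow from the polygon of $h$ to the polygon of $h^+$. Let $C_h=\alpha_h\alpha_{h^+}\cdots$ be the path making one full turn around the vertex of $h$.

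A \emph{Brauer configuration} is a connected configuration whose polygons have size at least two, together with multiplicities $\mathfrak e_v\geq1$ for the vertices. A vertex with one germ and multiplicity one is \emph{truncated}, and may only meet a polygon of size two. The associated algebra $A$ (\cite{BCA}) has the arrows $\alpha_h$ for the germs at non-truncated vertices. Its relations are
\[
\alpha_h\alpha_{h'}\quad(h'\neq h^+),\qquad C_h^{\mathfrak e_v}\alpha_h,\qquad C_h^{\mathfrak e_v}-C_{h'}^{\mathfrak e_{v'}},
\]
where $v,v'$ are the vertices of $h,h'$, and in the last relation $h$ and $h'$ belong to the same polygon. A single edge with two truncated vertices gives $K[t]/(t^2)$ by convention.

For any configuration $\chi$, let $B(\chi)$ be the algebra with all the arrows $\alpha_h$ and the relations $\alpha_h\alpha_{h'}$ $(h'\neq h^+)$ and $C_h$. It has a basis consisting of the idempotents $e_x$ and of the paths $[h,h']$ that run from $h$ to a different germ $h'$ at the same vertex in less than a full turn. Paths around different vertices have product zero. We call $\chi$ \emph{brick-finite} if $B(\chi)$ has finitely many bricks, and by a \emph{vector of $\chi$} we mean a $g$-vector for $B(\chi)$.

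The next lemma is an instance of reduction by central elements (compare \cite{EJR}).

\begin{lem} \label{SameBricks}
The algebra $A$ of a Brauer configuration $\chi$ has the same bricks as its quotient $B(\chi)$.
\end{lem}
\begin{proof}
A central nilpotent element acts on a brick as a nilpotent endomorphism, hence as zero. For a non-truncated vertex $v$, the sum $z_v$ of the $C_h$ over the germs at $v$ is central and nilpotent. Modulo the $z_v$, the product of any $C_h$ with any arrow, on either side, is zero. So each $C_h$ becomes central, and therefore also annihilates every brick. The quotient of $A$ by all the $C_h$ is $B(\chi)$.
\end{proof}

\subsection{The Cartan Form}
Define $\widehat B(\chi)$ by adjoining to the basis of $B(\chi)$ an element $\omega_x=e_x\omega_xe_x$ for each polygon $x$. It is annihilated by the radical, and we put $[h,h'][h',h]=\omega_x$ when $h$ belongs to $x$. All other products are as before. The sum of the coefficients of the $\omega_x$ is a symmetrising form, so $\widehat B(\chi)$ is symmetric. The algebras $B(\chi)$ and $\widehat B(\chi)$ have the same spaces $\Pres(g)$ and the same orbits, because $P^+$ and $P^-$ have no common summand.

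For a germ $h$ of $x$ write $g_h=g_x$, and let $s_v(g)$ be the sum of the $g_h$ over the germs at $v$. The Cartan form of $\widehat B(\chi)$ is
\begin{equation} \label{Cartan}
\begin{aligned}
c(g,g')&=2\sum_x g_xg'_x+\sum_{(h,h')}g_hg'_{h'}\\
&=\sum_x(2-|x|)g_xg'_x+\sum_v s_v(g)s_v(g'),
\end{aligned}
\end{equation}
where $(h,h')$ runs over the ordered pairs of distinct germs at a common vertex.

\begin{lem} \label{CartanLemma}
If $g$ and $g'$ are the $g$-vectors of summands of a two-term presilting complex, then $c(g,g')\geq0$. A non-zero vector $g$ with $c(g,g)\leq0$ is not rigid.
\end{lem}
\begin{proof}
Let $X$ and $X'$ be the summands, regarded as complexes over $\widehat B(\chi)$. Since this algebra is symmetric, $\Hom(X,X'[-1])$ is dual to $\Hom(X',X[1])=0$. Hence
\[
c(g,g')=\sum_i(-1)^i\dim\Hom(X,X'[i])=\dim\Hom(X,X'),
\]
which is non-negative, and is positive if $X=X'\neq0$.
\end{proof}

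\section{Deleting Germs} \label{DeletingSection}
The algebra of a subconfiguration is in general neither a quotient nor an idempotent subalgebra of $B(\chi)$. Its modules can nevertheless be recovered.

\begin{prop} \label{Deleting}
Let $\chi'$ be a subconfiguration of $\chi$. There is a fully faithful functor $F\colon\modc B(\chi')\to\modc B(\chi)$ such that $\dim FM$ is bounded by a constant multiple of $\dim M$. In particular, if $\chi$ is brick-finite then so is $\chi'$.
\end{prop}
\begin{proof}
Deleting a node without germs gives a quotient algebra. So we may assume that $\chi'$ is obtained by deleting one germ $h$, of a polygon $y$ at a vertex $v$. If $v$ has at most two germs, then $B(\chi')$ is again a quotient of $B(\chi)$. Otherwise let $f$ be the predecessor of $h$, and let $\alpha'_f$ be the arrow of $\chi'$ from $f$ to $h^+$.

For a $B(\chi')$-module $M$, let $U$ be a copy of $M\alpha'_f$, placed at $y$, and put $FM=M\oplus U$. The arrow $\alpha_f$ acts on $M$ by the surjection $M\to U$ induced by $\alpha'_f$. The arrow $\alpha_h$ acts on $U$ by the inclusion $U\to M$, and is zero on $M$. The remaining arrows act on $M$ as before, and every arrow other than $\alpha_h$ is zero on $U$.

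On $M$, the arrow $\alpha_f$ has the same kernel as $\alpha'_f$. Also $\alpha_h$ has the same image as $\alpha'_f$. The relations of length two therefore follow from those of $B(\chi')$. A full turn around $v$ that does not start at $h$ acts on $M$ as a full turn in $\chi'$, and is zero on $U$. The full turn $C_h$ is zero on $M$, and sends the element $m\alpha'_f$ of $U$ to the image of $m$ under a path that contains a full turn in $\chi'$. So $FM$ is a $B(\chi)$-module.

In $FM$, the subspace $M$ is the kernel of $\alpha_h$ and $U$ is the image of $\alpha_f$. A homomorphism $FM\to FM'$ therefore preserves both summands. It restricts to a $B(\chi')$-homomorphism $M\to M'$, which determines it. Conversely, every such homomorphism extends to $FM$. Finally, $\dim FM\leq2\dim M$.
\end{proof}

\begin{defn}
A configuration is \emph{obstructed} if some subconfiguration has a vector that is not rigid.
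\end{defn}

By Theorem~\ref{Known}(b) and Proposition~\ref{Deleting}, an obstructed configuration is not brick-finite. Subconfigurations of an unobstructed configuration are unobstructed.

\section{Splitting Brauer Trees into Arms} \label{SplittingSection}
\subsection{The statement}
A \emph{forest} in a configuration $\chi$ is a set $R$ of nodes that induces a subgraph without cycles, such that each polygon in $R$ has size one or two and has all its germs at vertices in $R$. The \emph{legs} of $R$ are the germs at its vertices that belong to polygons outside $R$. We require every component of $R$ to have a leg. The distance $d(j,j')$ between two legs of a component is defined as for regions.

Let $\epsilon$ assign a sign $\pm1$ to each polygon that owns a leg, and write $\epsilon(j)$ for the sign of the owner of $j$. We call $\epsilon$ \emph{coherent} if
\[
\epsilon(j')=(-1)^{d(j,j')}\epsilon(j)
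\]
for all legs $j,j'$ of the same component. A vector $g$ \emph{has sign} $\epsilon$ if $\epsilon(j)g_j\geq0$ for every leg $j$.

An \emph{arm of length $q$} at a germ $j$ is a path that starts with $j$, passes alternately through $q$ vertices and $q$ polygons, and has no other germs at these nodes. For $q=0$ we simply delete $j$. A \emph{splitting} of $R$ is a family $p=(p_j)$ of non-negative integers, indexed by the legs, whose sum over each component is the number of polygons in that component. We write $\chi_p$ for the configuration obtained by removing $R$ and attaching an arm of length $p_j$ at each leg $j$.

\begin{prop} \label{Splitting}
Let $R$ be a forest in $\chi$ and let $\epsilon$ be coherent.
\begin{enumerate}[label=(\alph*)]
\item If $\chi_p$ is brick-finite for every splitting $p$, then $\chi$ has only finitely many rigid indecomposable vectors of sign $\epsilon$.
\item If some $\chi_p$ has a non-rigid vector of sign $\epsilon$, then so has $\chi$.
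\end{enumerate}
\end{prop}

\subsection{Flags from Brauer trees}
Let $\widehat R$ be the configuration obtained from $R$ by making each leg $j$ into a new polygon of size one, also called $j$. Regard the polygons of $\widehat R$ as edges, completing each polygon of size one with a new leaf. We obtain a disjoint union of Brauer trees, and $\widehat B(\widehat R)$ is the product of their multiplicity-free Brauer tree algebras. The leaves added to the legs are called \emph{outer}, and all other vertices are \emph{inner}. A component of $R$ with $n$ polygons and $\ell$ legs gives a tree with $\ell$ outer leaves and $n+1$ inner vertices.

Brauer tree algebras are representation-finite, so every vector $\gamma$ of $\widehat R$ is rigid. Let $X(\gamma)$ be a point of the dense orbit. We use the following special case of the description of two-term complexes by signed walks in \cite{AAC}: \emph{the $g$-vector of an indecomposable two-term presilting complex over a Brauer tree algebra takes the values $1$ and $-1$ alternately along a path in the tree, and is zero elsewhere.} Only consecutive edges of a path share a vertex. So the complex is indecomposable only if all components between consecutive edges are non-zero, and after rescaling these are the basis elements $[h,h']$.

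An automorphism of $X(\gamma)$ acts, modulo the radical, on the multiplicity space $V_j$ of each leg. Let $Q(\gamma)$ be the image of $\Aut X(\gamma)$ in $\prod_j\GL(V_j)$. We call $\gamma$ \emph{anchored} if the path of every indecomposable summand of $X(\gamma)$ contains a leg. The \emph{length} of a flag is its number of non-zero proper subspaces.

\begin{lem} \label{FlagLemma}
Let $\epsilon$ be coherent.
\begin{enumerate}[label=(\alph*)]
\item If $\gamma$ has sign $\epsilon$, then $Q(\gamma)$ is the stabiliser of a family of flags, one in each $V_j$, and there is a splitting $p$ such that the flag in $V_j$ has length at most $p_j$. The kernel of $\Aut X(\gamma)\to Q(\gamma)$ has rank zero if and only if $\gamma$ is anchored. In that case $|\gamma_y|\leq\sum_j\dim V_j$ for all $y$.
\item Let $p$ be a splitting, and for each leg $j$ let a vector space with a flag of length at most $p_j$ be given. Up to isomorphism, these flags arise as in (a) from an anchored vector of sign $\epsilon$.
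\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $R$ is connected, with $n$ polygons and $\ell$ legs.

(a) Write $X(\gamma)=\bigoplus_aX_a\otimes M_a$, where $a$ runs over distinct signed paths and the $M_a$ are non-zero vector spaces. The signs on each path agree with those of $\gamma$. A path containing two legs $j$ and $j'$ would give $\epsilon(j')=(-1)^{d(j,j')+1}\epsilon(j)$, contrary to coherence. So each path contains at most one leg, which is then its first edge, and $V_j=\bigoplus_{a\ni j}M_a$.

For paths $a$ and $b$ starting with $j$, write $a\preceq b$ if some morphism $X_a\to X_b$ is invertible on $P(j)$. This relation is transitive. It is antisymmetric, because an endomorphism of an indecomposable complex that is not nilpotent is invertible. We claim that it is a total order.

Let $a\neq b$, let $e$ be their last common edge, and let $f_a$ and $f_b$ be the edges that follow it. We read $P(f_a)$ or $P(f_b)$ as zero if the path stops at $e$. Suppose that $e$ is positive. The components $d_a\colon P(f_a)\to P(e)$ and $d_b\colon P(f_b)\to P(e)$ are zero or are paths around the same vertex, starting at the same germ. So one factors through the other, say $d_a=d_b\varphi$, where $\varphi$ is zero or a path around that vertex. Define $X_a\to X_b$ to be the identity on the common edges, $\varphi$ on $P(f_a)$, and zero elsewhere. This is a morphism, since the composite of $\varphi$ with a path around the other end of $f_b$ is zero. Thus $a\preceq b$. If $e$ is negative, the argument is dual.

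It follows that the image of $\End X(\gamma)$ in $\prod_j\End(V_j)$ is the sum of the spaces $\Hom(M_a,M_b)$ with $a\preceq b$. This is the algebra preserving one flag in each $V_j$, whose successive quotients are the $M_a$ with $a\ni j$. Units lift along surjections of finite dimensional algebras, so $Q(\gamma)$ is as stated.

Let $\ell'$ be the number of legs with $V_j\neq0$. By Theorem~\ref{Known}(c) there are at most $n+\ell'$ paths $a$, so the lengths of the flags add up to at most $n$. The rank of the kernel is the sum of the $\dim M_a$ over the paths without a leg. If there are none, then $X(\gamma)$ has $\sum_j\dim V_j$ indecomposable summands, each with entries in $\{0,\pm1\}$. This gives the bound.

(b) Colour the vertices $u$ of the Brauer tree by signs $\sigma(u)$ so that neighbours have opposite signs. By coherence, we may arrange that the outer leaf of each leg $j$ has colour $\epsilon(j)$. Put $t_u(\gamma)=\sigma(u)s_u(\gamma)$. The map $t$ is a bijection from the vectors of $\widehat R$ to the integer vectors with sum zero. It sends a signed path to $\delta_u-\delta_w$, where $u$ and $w$ are the ends of the path in a suitable order and $\delta_u$ is a standard basis vector. By \eqref{Cartan}, it carries $c$ to the standard inner product.

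Choose $\gamma_0$ so that $t(\gamma_0)$ is $\ell p_j+1$ at the outer leaf of $j$ and $-\ell$ at each of the $n+1$ inner vertices. These numbers have sum zero, and $\gamma_0$ has sign $\epsilon$. By Lemma~\ref{CartanLemma}, no vertex is the positive end of one summand of $X(\gamma_0)$ and the negative end of another. Hence every summand runs from an outer leaf to an inner vertex and has multiplicity at most $\ell$. At least $p_j+1$ different summands must therefore contain the leg $j$.

For each $j$, give these summands new multiplicities, possibly zero, so that in the order determined by $\preceq$ they reproduce the successive quotients of the prescribed flag. The resulting direct sum is still presilting, and its $g$-vector has the required properties.
\end{proof}

\subsection{The proof of Proposition~\ref{Splitting}}
Let $g$ be a vector of $\chi$ of sign $\epsilon$, and let $g_\out$ be its restriction to the polygons outside $R$. Let $\gamma$ be the vector of $\widehat R$ that agrees with $g$ on the polygons of $R$ and has entry $g_j$ at each leg $j$. Sorting the basis paths by their vertices gives
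\[
\Pres(g)=\Pres(\gamma)\times\Pres_\out,
\]
where the second factor comes from the vertices outside $R$. Likewise,
\[
G(g)=(L_R\times L_\out)\ltimes(N_R\times N_\out).
\]
Here $L_R$ and $L_\out$ are the products of the groups $\GL(V_x)$ over the polygons inside and outside $R$. The groups $N_R$ and $N_\out$ are unipotent, and come from the paths around vertices inside and outside $R$.

Paths around different vertices have product zero. So $H=L_R\ltimes N_R$ acts trivially on $\Pres_\out$, and $N_\out$ acts trivially on $\Pres(\gamma)$. The group $H$ is normal in both $G(g)$ and $G(\gamma)$, with quotients
\[
G(g)/H=G_\out:=L_\out\ltimes N_\out,\qquad G(\gamma)/H=\prod_j\GL(V_j).
\]

Let $O$ be the dense orbit in $\Pres(\gamma)$. By Lemma~\ref{FlagLemma}(a), the homogeneous space $\Fl=\big(\prod_j\GL(V_j)\big)/Q(\gamma)$ is a product of flag varieties. We have an equivariant surjection
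\[
O\times\Pres_\out\longrightarrow\Fl\times\Pres_\out
\]
whose fibres are the $H$-orbits. Consequently:
\begin{enumerate}[label=(\arabic*)]
\item $g$ is rigid if and only if $G_\out$ has a dense orbit on $\Fl\times\Pres_\out$.
\item The stabiliser of a point of $O\times\Pres_\out$ maps onto the stabiliser of its image in $G_\out$. The kernel is isomorphic to that of $\Aut X(\gamma)\to Q(\gamma)$.
\end{enumerate}

The arms of $\chi_p$ also form a forest, for which every sign is coherent, so the same statements hold for $\chi_p$. A leg with $p_j=0$ contributes the trivial flag. The group $G_\out$ and the space $\Pres_\out$ depend only on $g_\out$, and are the same for $\chi$ and $\chi_p$.

For (b), a non-rigid vector of $\chi_p$ gives flags of lengths at most $p_j$. By Lemma~\ref{FlagLemma}(b), the same flags arise from a vector of $\chi$ with the same outer part. This vector is non-rigid by (1).

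For (a), let $g$ be rigid indecomposable of sign $\epsilon$. If $g_\out=0$, then $g$ is a signed path in $R$, and there are finitely many of these. Otherwise every stabiliser in $G_\out$ contains the scalars. By (2), the stabiliser of the dense $G_\out$-orbit then has rank one, and $\gamma$ is anchored. Choose $p$ as in Lemma~\ref{FlagLemma}(a), and realise the same flags by an anchored vector on the arms of $\chi_p$. By (1) and (2), we obtain a rigid indecomposable vector of $\chi_p$ with outer part $g_\out$. There are finitely many splittings, so $g_\out$ is bounded by Theorem~\ref{Known}(a). Since $\gamma$ is anchored, it is bounded as well. \qed

\begin{cor} \label{Reduction}
A configuration is brick-finite if and only if its reduction is.
\end{cor}
\begin{proof}
One implication is Proposition~\ref{Deleting}. For the other, take $R$ to be the vertex in (R1), or the vertex and the polygon of size one in (R2). All legs belong to one polygon and lie at one vertex, so both signs are coherent. Every splitting performs the reduction step, and Proposition~\ref{Splitting}(a) applies.
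\end{proof}

\section{Obstructions} \label{ObstructionSection}
Throughout this section $\chi$ is unobstructed.

\begin{lem} \label{Cycles}
\begin{enumerate}[label=(\alph*)]
\item $\chi$ has no even cycle. Hence two polygons share at most one vertex, and are not joined by three internally disjoint paths.
\item A connected subconfiguration without big polygons has at most one cycle.
\end{enumerate}
\end{lem}
\begin{proof}
(a) On an even cycle, the vector with alternating entries $\pm1$ has $c(g,g)=0$, so Lemma~\ref{CartanLemma} applies. Among three internally disjoint paths between two polygons, two have the same parity and form an even cycle.

(b) Suppose there are two cycles, and discard the polygons of size one. What remains is a graph with more edges than vertices. So there is a non-zero integer vector with $s_v(g)=0$ for all $v$, and $c(g,g)=0$ by \eqref{Cartan}.
\end{proof}

Let $W$ be a path whose ends $x$ and $x'$ are polygons, where we allow $W$ to consist of a single polygon $x=x'$. A \emph{lasso} at $x$ is a cycle disjoint from $W$, together with a germ of $x$ at one of its vertices. Given a forest and a splitting of it, a \emph{fork} at $x$ is a pair of legs of $x$ that receive arms of positive length. Forests are always taken inside a subconfiguration, so unwanted germs may be discarded.

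\begin{lem} \label{Ends}
$\chi$ has no subconfiguration of either of the following kinds.
\begin{enumerate}[label=(\alph*)]
\item A path $W$ and a disjoint forest with legs from $x$ and $x'$, such that some splitting gives a fork at $x$ and a fork at $x'$ on four distinct legs.
\item A path $W$, a lasso at $x$, and a forest disjoint from both with legs from $x'$, such that some splitting gives a fork at $x'$.
\end{enumerate}
\end{lem}
\begin{proof}
Give the polygons of $W$ the entries $2$ and $-2$ alternately. A path in the forest between two legs closes up, through $W$ or through one of its ends, to a cycle. This cycle is odd, so the signs of $x$ and $x'$ are coherent.

Now pass to the split configuration. At a fork, give the first polygon of each of the two arms the entry $\pm1$, with sign opposite to that of the polygon carrying the fork. On a lasso, use alternating entries $\pm1$, beginning and ending with the sign opposite to that of $x$. This is possible because the cycle is odd. All other entries are zero.

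In the first expression of \eqref{Cartan} for $\frac12c(g,g)$, the path $W$ contributes $4$, and each fork or lasso contributes $-2$. So $c(g,g)=0$ and $g$ is not rigid. By Proposition~\ref{Splitting}(b), $\chi$ is obstructed, a contradiction.
\end{proof}

\begin{lem} \label{ForkLemma}
Suppose $\chi$ is reduced, and let $h_1$ and $h_2$ be distinct germs of a polygon $x$. In a suitable subconfiguration, $h_1$ and $h_2$ are the legs of a forest that gives a fork at $x$. Each node of this forest can be reached from $h_1$ or $h_2$ without passing through $x$.
\end{lem}
\begin{proof}
If the germs lie at different vertices, choose a polygon other than $x$ at each of them. These two polygons differ by Lemma~\ref{Cycles}(a), and give the forest.

Suppose both germs lie at $v$. If $v$ meets two polygons other than $x$, take $v$ with these two. Otherwise it meets just one such polygon $y$, which has only one germ at $v$ by Lemma~\ref{Cycles}(b). Since (R2) does not apply, $y$ has a germ at another vertex $w$. This vertex meets a polygon $z\neq y$, and $z\neq x$ by Lemma~\ref{Cycles}(a). Take the path $v,y,w,z$. In both cases we have a tree with two polygons, and $(1,1)$ is a splitting.
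\end{proof}

\begin{lem} \label{RegionsTrees}
If $\chi$ is connected and reduced and has a big polygon, then every region is a tree.
\end{lem}
\begin{proof}
Suppose a region contains a cycle, and let $h$ be a leg of this region, belonging to $x$. Let $Y$ be the union of the cycle and a shortest path to it from the vertex of $h$ within the region. The polygons in $Y$ have no germs other than those in $Y$, so this path meets the cycle at a vertex.

Apply Lemma~\ref{ForkLemma} to two other germs of $x$. If the forest is disjoint from $Y$, we contradict Lemma~\ref{Ends}(b). Otherwise there is a second path from $x$ to $Y$, which first meets $Y$ at a vertex. Together with $Y$ and $h$, it contradicts Lemma~\ref{Cycles}(b).
\end{proof}

\section{Configurations with at Most One Big Polygon} \label{OneSection}
The \emph{star} $(p_1,\ldots,p_r)$ is the graph with a central point and arms of $p_1,\ldots,p_r$ further points. It is Dynkin precisely when it has at most two arms of positive length, or three with lengths $(1,1,q)$, $(1,2,2)$, $(1,2,3)$ or $(1,2,4)$.

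\begin{prop} \label{Stars}
Let $\chi$ be connected and without even cycles. Suppose that deleting a polygon $x$, called the centre, leaves a forest $R$. If the star $p$ is Dynkin for every splitting $p$ of $R$, then $\chi$ is brick-finite. Otherwise $\chi$ is obstructed.
\end{prop}
\begin{proof}
Legs of the same component are at even distance, so both signs of $x$ are coherent. The algebra $B(\chi_p)$ has radical square zero, and its separated quiver consists of two oriented copies of the star $p$. If the star is Dynkin, this algebra is representation-finite (\cite[X.2]{ARS}). The first claim now follows from Proposition~\ref{Splitting}(a).

A star that is not Dynkin contains a Euclidean diagram. Its null root, taken with alternating signs, is a vector of $\chi_p$ with $c(g,g)=0$. The second claim follows from Lemma~\ref{CartanLemma} and Proposition~\ref{Splitting}(b).
\end{proof}

A component of type $(\ell,n)$ can supply up to $\min(\ell,n)$ arms of positive length. We record two consequences of the list of Dynkin stars.
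\begin{enumerate}[label=(D\arabic*)]
\item For a single component of type $(\ell,n)$, all splittings are Dynkin if and only if $\ell\leq2$, or $n\leq3$, or $\ell=3$ and $n\leq5$.
\item For two components of types $(\ell,n)$ and $(1,m)$, with $\ell,n\geq2$ and $m\geq1$, all splittings are Dynkin if and only if $n=2$, or $\ell=2$, $n=3$, $m\leq4$, or $\ell=2$, $n\leq5$, $m=1$.
\end{enumerate}
Indeed, the remaining values give a star containing $(1,1,1,1)$, $(2,2,2)$, $(1,3,3)$ or $(1,2,5)$, and the listed values do not.

\begin{prop} \label{OneBig}
Let $\chi$ be connected and reduced, with at most one big polygon. If $\chi$ is unobstructed, then it satisfies (i) or (ii) of Theorem~\ref{Main}. If it has no even cycle and satisfies (i) or (ii), then it is brick-finite.
\end{prop}
\begin{proof}
Suppose there is no big polygon. The first claim is Lemma~\ref{Cycles}. For the second, take as centre a polygon on the cycle, or any polygon if there is no cycle. There are at most two legs, so Proposition~\ref{Stars} applies.

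Now suppose there is one big polygon. By Lemmas~\ref{Cycles} and \ref{RegionsTrees}, we may assume that there is no even cycle and that the regions are trees. A region of type $(\ell,n)$ has $n\geq1$ by (R1). If $n=1$, its legs are at even distance and so lie at one vertex. Its polygon then has size one by (R1), and $\ell=1$ by (R2). Thus $\min(\ell,n)=1$ only if $\ell=1$.

The numbers $\ell$ add up to at least three. If all splittings are Dynkin, the numbers $\min(\ell,n)$ add up to at most three. So we have three regions with one leg each, or two regions as in (D2), or one region as in (D1) with $\ell\geq3$. The Dynkin condition gives exactly the table in (ii), and Proposition~\ref{Stars} proves both claims.
\end{proof}

\section{Configurations with Two Big Polygons} \label{TwoSection}
We begin with a lemma that holds for any number of big polygons.

\begin{lem} \label{CommonCycle}
In a connected, reduced and unobstructed configuration, any two big polygons $x$ and $x'$ lie on a common cycle.
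\end{lem}
\begin{proof}
Suppose not. By Menger's theorem, some node $s\neq x,x'$ separates them. Let $W_0$ be a path from $x$ to $x'$, and choose two germs of $x$ that are not on $W_0$.

If neither germ leads back to $W_0\setminus\{x\}$ by a path avoiding $x$, then Lemma~\ref{ForkLemma} gives a fork at $t=x$ that is disjoint from $W_0$. Otherwise follow such a path until it first meets $W_0$, at a node $t$. Then $t$ lies between $x$ and $s$, possibly at $s$, and we obtain a cycle through $x$ and $t$. If $t$ is a polygon, the cycle has length at least three, and the two polygons next to $t$ on it give a fork at $t$.

In each case we have either a fork at a polygon $t$ or a cycle through a vertex $t$. It lies on the same side of $s$ as $x$, and avoids the part of $W_0$ beyond $t$. The same construction from $x'$ gives a node $t'$ on the other side. Now join $t$ to $t'$ along $W_0$. Two forks contradict Lemma~\ref{Ends}(a), a cycle and a fork contradict Lemma~\ref{Ends}(b), and two cycles contradict Lemma~\ref{Cycles}(b).
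\end{proof}

\begin{prop} \label{TwoNecessary}
A connected, reduced and unobstructed configuration with exactly two big polygons satisfies Theorem~\ref{Main}(iii).
\end{prop}
\begin{proof}
The regions are trees by Lemma~\ref{RegionsTrees}. Call a region \emph{shared} if it has legs from both $x$ and $x'$, and call the legs of the other regions \emph{private}.

Step 1: The shared regions. By Lemma~\ref{Cycles}(b), no region has two legs from $x$ and two from $x'$. A cycle through $x$ and $x'$ therefore uses two different shared regions. Such a cycle exists by Lemma~\ref{CommonCycle}. As all cycles are odd, there are exactly two shared regions $R_0$ and $R_1$, with even and odd distances respectively. In particular $n_1\geq1$.

We will use the following observation. If $x$ has two legs in a shared region, they lie on a cycle. The leg of $x'$ leads through the region to a vertex of this cycle, giving a path from $x'$ that ends in a lasso. The same holds with $x$ and $x'$ exchanged.

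Step 2: Each big polygon has at most one private leg. Suppose $x'$ has two. By Lemma~\ref{ForkLemma}, there is a fork at $x'$ inside its private regions. By the observation and Lemma~\ref{Ends}(b), $x$ has only one leg in each shared region, so it has a private leg. This leg and its leg in $R_1$ give a fork at $x$. A path through $R_0$ now contradicts Lemma~\ref{Ends}(a). So $m$ and $m'$ are defined.

Step 3: An inequality. For $y\in\{x,x'\}$ and $i\in\{0,1\}$, put
\[
\kappa_i(y)=\begin{cases}
0&\text{if $y$ has at least two legs in $R_i$,}\\
1&\text{if $y$ has one leg in $R_i$ and a private leg,}\\
2&\text{otherwise.}
\end{cases}
\]
In the last case $y$ has at least two legs in $R_{1-i}$. So if $\kappa_i(y)>0$, then $\kappa_i(y)$ polygons of $R_{1-i}$ suffice, together with any private region of $y$, to give a fork at $y$ after splitting. If $\kappa_i(y)=0$, we have a lasso through $y$ instead. Taking $W$ through $R_i$, Lemma~\ref{Ends} gives
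\begin{equation} \label{Budget}
n_{1-i}<\kappa_i(x)+\kappa_i(x')\qquad(i=0,1).
\end{equation}

One of $x,x'$ cannot have several legs in $R_0$ while the other has only one leg in $R_1$. For the latter would then have a private leg, and \eqref{Budget} would give $n_1<1$.

Step 4: Both polygons have one leg in $R_1$. By the last remark they also have one leg each in $R_0$, so $m,m'\geq1$. From \eqref{Budget}, $n_1=1$ and $n_0\leq1$. Thus $R_1$ consists of a polygon and two vertices. Delete one of these vertices or the other and apply Proposition~\ref{Stars}. We find that the stars
\begin{equation} \label{TwoStars}
(1,\ m,\ 1+n_0+m')\quad\text{and}\quad(1,\ m',\ 1+n_0+m)
\end{equation}
are Dynkin. Taking $m\leq m'$, this gives row (a) if $n_0=0$ and row (b) if $n_0=1$.

Step 5: One polygon, say $x$, has $\ell\geq2$ legs in $R_1$. Then $x'$ has one leg in $R_1$, so $x$ has one leg in $R_0$ by the remark in Step 3. Let $k$ be the number of legs of $x'$ in $R_0$.

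If $k\geq2$, then \eqref{Budget} with $i=0$ gives $m=0$ and $n_1=1$. With $i=1$, it gives either $n_0=0$, or $n_0=1$ and $m'=0$. The latter is row (f). If $k=1$, then $m'\geq1$. Here \eqref{Budget} gives $n_0=0$, and either $n_1=1$, or $n_1=2$ and $m=0$.

Apart from row (f), $R_0$ is thus a single vertex. Deleting it leaves the centre $x$ with a component of type $(\ell,n_1+1+m')$ and, if $m\geq1$, one of type $(1,m)$. We apply Proposition~\ref{Stars}.
\begin{itemize}
\item If $m\geq1$, then $k=n_1=1$ and $m'\geq1$, and (D2) gives row (c).
\item If $m=0$ and $n_1=1$, then (D1) gives row (e).
\item If $m=0$ and $n_1=2$, then (D1) gives $\ell=2$, or $\ell=3$ and $m'\leq2$. Deleting instead the legs of $x$ in $R_1$ leaves the centre $x'$ with the star $(1,2,m')$, so $m'\leq4$. This is row (d).\qedhere
\end{itemize}
\end{proof}

\begin{prop} \label{TwoSufficient}
A configuration that has no even cycle and satisfies Theorem~\ref{Main}(iii) is brick-finite.
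\end{prop}
\begin{proof}
Equal signs on $x$ and $x'$ are coherent for $R_0$, and opposite signs are coherent for $R_1$. By Proposition~\ref{Splitting}(a), it is enough to show that splitting either region gives only brick-finite configurations. In each case Proposition~\ref{Stars} applies, with centre $x$ or $x'$.

In rows (a) and (b), splitting $R_1$ gives the stars \eqref{TwoStars}. Splitting $R_0$ gives a tree without big polygons in row (a), and the same two stars in row (b).

In rows (c), (d) and (e), splitting $R_0$ deletes its vertex. The result is brick-finite by (D1) and (D2), as in Step 5 above. Splitting $R_1$ gives the following.
\begin{itemize}
\item In row (c), we obtain the stars \eqref{TwoStars} with $n_0=0$.
\item In row (d), if both polygons of $R_1$ are assigned to $x$, we obtain the star $(1,1,1+m')$ or $(2,1+m')$ with centre $x$. Otherwise we obtain $(1,2,m')$ with centre $x'$.
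\item In row (e), $x$ has size at most two after the splitting. The centre $x'$ has two polygons outside its private region, so the stars are $(1,1,m')$ and $(2,m')$.
\end{itemize}
All these stars are Dynkin for the listed values.

In row (f), splitting $R_0$ leaves $x'$ with size at most two, and splitting $R_1$ does the same for $x$. There are only four polygons, so every star is Dynkin.
\end{proof}

\section{Configurations with at Least Three Big Polygons} \label{ThreeSection}
In the next two lemmas and in Proposition~\ref{ThreeNecessary}, $\chi$ is connected, reduced and unobstructed.

\begin{lem} \label{Triangles}
Every cycle through two big polygons has length three. In particular, any two big polygons share a vertex.
\end{lem}
\begin{proof}
Let $Z$ be a cycle through the big polygons $x$ and $x'$, and choose a germ of $x$ that is not on $Z$. If it leads to $Z\setminus\{x\}$ by a path avoiding $x$, let $Y$ be a shortest such path. It ends at a vertex by Lemma~\ref{Cycles}(a). Otherwise let $Y$ consist of this germ, its vertex and one further polygon at that vertex. Define $Y'$ for $x'$ in the same way.

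By Lemma~\ref{Cycles}(a), $Y$ and $Y'$ have no common node outside $Z$. So $Z\cup Y\cup Y'$ is a reduced configuration whose only big polygons are $x$ and $x'$. By Proposition~\ref{TwoNecessary}, it has $n_0\leq1$ and $n_1\leq2$. The two arcs of $Z$ between $x$ and $x'$ therefore contain $0$ and $1$ interior polygons. The last claim follows from Lemma~\ref{CommonCycle}.
\end{proof}

\begin{lem} \label{BigTriangle}
If $\chi$ has at least three big polygons, then it has a cycle consisting of three big polygons and three vertices.
\end{lem}
\begin{proof}
Suppose not, and let $x_1,x_2,x_3$ be big. Each pair shares a unique vertex. These three vertices are not all distinct, so they all equal one vertex $v$. For $i=1,2$, a cycle through $x_i$ and $x_3$ passes through $v$ and one further polygon $y_i$. By assumption $y_i$ is not big. So it has just two vertices, one meeting $x_i$ and one meeting $x_3$, and neither of these meets a second $x_j$. In particular $y_1\neq y_2$.

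Go from $x_1$ through $y_1$ and $y_2$ to $x_2$, passing through $x_3$ if $y_1$ and $y_2$ meet it at different vertices, and return through $v$. This is a cycle of length four or five through $x_1$ and $x_2$, contrary to Lemma~\ref{Triangles}.
\end{proof}

\begin{prop} \label{ThreeNecessary}
If $\chi$ has at least three big polygons, then it is $\Delta_1$, $\Delta_2$ or $\Delta_3$.
\end{prop}
\begin{proof}
Let $Z$ be any cycle as in Lemma~\ref{BigTriangle}, with polygons $x_1,x_2,x_3$, and let $u_i$ be the vertex of $Z$ opposite to $x_i$. A germ of $x_i$ that is not on $Z$ is of one of three kinds.
\begin{itemize}
\item A \emph{fold} lies at a vertex of $Z$. This vertex is not $u_i$, by Lemma~\ref{Cycles}(a).
\item An \emph{ear} lies at a vertex outside $Z$, and leads to $Z\setminus\{x_i\}$ by a path avoiding $x_i$. Such a path first meets $Z$ at a vertex, by Lemma~\ref{Cycles}(a). By Lemma~\ref{Triangles}, this vertex is $u_i$ and the path has exactly one interior polygon.
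\item All other germs are \emph{private}. By Lemma~\ref{CommonCycle}, a private germ leads to a component of $\chi\setminus\{x_i\}$ without big polygons. This is a region, and hence a tree.
\end{itemize}

Case 1: There is a fold, say of $x_1$ at $u_3$. This gives a lasso at $x_2$. If $x_2$ had an ear or a private germ, then a polygon at that germ and the polygon $x_3$ at $u_1$ would give a fork at $x_2$, contrary to Lemma~\ref{Ends}(b). By Lemma~\ref{Cycles}(b), $x_2$ has no fold at $u_3$. So its additional germs are folds at $u_1$. Repeating the argument, the additional germs of $x_3$ are folds at $u_2$, and those of $x_1$ are folds at $u_3$.

If there were a fourth polygon, there would be one at a vertex of $Z$, say at $u_1$. Together with $x_3$ it would form a tree giving a fork at $x_2$, again contrary to Lemma~\ref{Ends}(b). Thus $\chi=\Delta_3$.

Case 2: There is no fold. Suppose $x_1$ and $x_2$ both have ears, through polygons $y_1$ and $y_2$. By Lemma~\ref{Cycles}(a), these polygons differ, and so do the vertices of the two ears. Then $x_1,y_1,x_3,y_2,x_2$ lie on a cycle of length five, contrary to Lemma~\ref{Triangles}. We may therefore assume that $x_1$ and $x_2$ have no ears, and so have private germs.

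No $x_i$ has two private germs. Otherwise Lemma~\ref{ForkLemma} gives a fork at $x_i$. Choose $j\in\{1,2\}\setminus\{i\}$. A private germ of $x_j$ and the third polygon of $Z$ give a fork at $x_j$, contrary to Lemma~\ref{Ends}(a). Let $m_i$ be the number of polygons in the private region of $x_i$, if there is one.

Let $N_i$ be the set of polygons outside $Z$ that can be joined to $u_i$ by a path avoiding the rest of $Z$. Every polygon outside $Z$ lies in a private region or in some $N_i$. We now use Lemma~\ref{Ends}(a) twice, with forks that each include a private germ.
\begin{itemize}
\item If $N_1\neq\emptyset$, take $W=(x_1,u_3,x_2)$. Complete the fork at $x_1$ with $x_3$, and the fork at $x_2$ with a polygon of $N_1$ at $u_1$. This is a contradiction. So $N_1=\emptyset$, and similarly $N_2=\emptyset$.
\item If $|N_3|\geq2$, take $W=(x_1,u_2,x_3,u_1,x_2)$. A tree containing $u_3$ and two polygons of $N_3$ has a splitting that completes both forks. So $|N_3|\leq1$.
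\end{itemize}

Case 2a: $x_3$ has a private germ. The first of these arguments now also gives $N_3=\emptyset$, so there are no ears. Deleting $u_i$ leaves the centre $x_i$ with the star $(m_i,1+m_j,1+m_k)$, where $\{i,j,k\}=\{1,2,3\}$. This is Dynkin only if $m_i=1$. Thus $\chi=\Delta_1$.

Case 2b: $x_3$ has no private germ. Then it has an ear, and $N_3=\{y\}$. The polygon $y$ shares one vertex $w$ with $x_3$, at which all the ears lie, and its only other vertex is $u_3$. If $y$ were big, it would have a fold on the cycle through $y,x_1,x_3$. Case 1, applied to that cycle, would show that $\chi$ has only three polygons. So $y$ has size two.

Delete $u_2$. If $x_3$ had two germs at $w$, we would obtain a reduced configuration with big polygons $x_2$ and $x_3$ and with $n_1=2+m_1\geq3$. This contradicts Proposition~\ref{TwoNecessary}. So we obtain the centre $x_2$ with components of types $(2,3+m_1)$ and $(1,m_2)$, and (D2) gives $m_2=1$. By symmetry $m_1=1$, and $\chi=\Delta_2$.
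\end{proof}

\begin{prop} \label{ThreeSufficient}
The configurations $\Delta_1$, $\Delta_2$ and $\Delta_3$ are brick-finite.
\end{prop}
\begin{proof}
We keep the notation of the last proof. By Proposition~\ref{Splitting}(a), it suffices to find, for each choice of signs on $x_1,x_2,x_3$, a forest for which these signs are coherent and all of whose splittings are brick-finite.

In $\Delta_1$ and $\Delta_3$, two of the signs agree, and we take the vertex between the corresponding polygons. Splitting deletes this vertex. For $\Delta_1$ we obtain the star $(1,2,2)$. For $\Delta_3$ we obtain, after reduction, a centre with one component of type $(\ell,2)$. Both are brick-finite by Proposition~\ref{Stars} and Corollary~\ref{Reduction}.

In $\Delta_2$, if $x_3$ has the same sign as $x_1$ or $x_2$, we take $u_2$ or $u_1$ respectively. Deleting it leaves a centre with components of types $(2,4)$ and $(1,1)$, which is brick-finite by (D2). Otherwise $x_1$ and $x_2$ have one sign and $x_3$ has the other. These signs are coherent for the tree $\{u_3,y,w\}$, whose splittings give the Dynkin stars $(1,1,3)$ and $(1,2,2)$.
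\end{proof}

\section{The Proof of the Main Theorem} \label{MainProof}
Let $A$ be the algebra of a Brauer configuration $\chi$. By Theorem~\ref{Known}(a), Lemma~\ref{SameBricks} and Corollary~\ref{Reduction}, $A$ is $\tau$-tilting finite if and only if the connected reduced configuration $\chi_\red$ is brick-finite.

($\Rightarrow$:) If $\chi_\red$ is brick-finite, then it is unobstructed, and it has no even cycle by Lemma~\ref{Cycles}. With at most one big polygon it satisfies (i) or (ii), by Proposition~\ref{OneBig}. With two it satisfies (iii), by Proposition~\ref{TwoNecessary}. With three or more it satisfies (iv), by Proposition~\ref{ThreeNecessary}.

($\Leftarrow$:) The configurations in (i) and (ii) are brick-finite by Proposition~\ref{OneBig}. Those in (iii) and (iv) are brick-finite by Propositions~\ref{TwoSufficient} and \ref{ThreeSufficient} respectively. \qed

\medskip

The second brick-Brauer--Thrall conjecture asserts that an algebra with infinitely many bricks has infinitely many of a single dimension. It was proved for special biserial algebras in \cite{STV}. Mousavand and Paquette have recently proved it for all $E$-infinite algebras, that is, for algebras with a non-rigid $g$-vector (\cite{MP}). Their theorem, which was not used above, has the following consequence.

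\begin{cor}
A symmetric special multiserial algebra that is not $\tau$-tilting finite has infinitely many pairwise non-isomorphic bricks of the same dimension.
\end{cor}
\begin{proof}
We may assume that the algebra is basic and connected, with Brauer configuration $\chi$. The proof of ($\Rightarrow$) used only that $\chi_\red$ is unobstructed. So $\chi_\red$ is obstructed, and some subconfiguration $\chi'$ of $\chi$ has a non-rigid vector. By \cite{MP}, $B(\chi')$ has infinitely many bricks of one dimension. The functor of Proposition~\ref{Deleting} sends them to pairwise non-isomorphic bricks of bounded dimension over $B(\chi)$, which is a quotient of the given algebra.
\end{proof}

\end{document}
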